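\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\M{\mathcal{M}}
\def\td{\operatorname{td}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}
\title{Which Entropies Have a Canonical Distribution\\ Given by the Lambert W-function?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asgarani and Mirza expressed the canonical distribution of the two-parameter entropy $S_{q,q'}$ through the Lambert W-function. We characterize all elementary trace-form entropies and energy constraints for which such an expression exists, and give a finite test that finds one or proves that there is none. The characterization extends Ritt's theorem on inverse functions to formulas containing $W$. Quadratures and solutions of linear differential equations are shown to be of no help. For $S_{q,q'}$ with $q,q'\neq1$, a constraint with weights $p_i^r$ leads to a Lambert formula only when $r=1$. The distribution of the three-parameter entropy admits no such formula.
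\end{abstract}

\section{Introduction}
Maximizing the Boltzmann-Gibbs entropy gives an exponential distribution, and maximizing the Tsallis entropy \cite{Ts} gives a power law. For other entropies one has to invert a transcendental function. An important example is the entropy of Schw\"ammle and Tsallis \cite{ST},
\begin{equation}\label{S}
S_{q,q'}=\frac{k}{1-q'}\sum_{i=1}^{\omega}p_i\Big[\exp\Big(\frac{1-q'}{1-q}(p_i^{q-1}-1)\Big)-1\Big].
\end{equation}
Asgarani and Mirza \cite{AM} found its distribution under the linear energy constraint in terms of the Lambert function $W$, the inverse of $we^w$ \cite{W}. They also remarked, without proof, that the constraint $\sum p_i^q\varepsilon_i=E$ of \cite{CT} leads to an equation that cannot be solved.

The same function has since appeared for the $(c,d)$-entropies \cite{HT}, for the hybrid entropy \cite{JK} and in the adiabatic ensembles of $S_{q,q'}$ \cite{CS}. Where no suitable substitution was found, new functions were introduced, as for the three-parameter entropy of Corcino and Corcino \cite{CC} and in \cite{MB}. Dognini and Tsallis \cite{DT} recently studied the Tsallis entropy with an independent constraint index $r$, and gave closed forms for $r=1,\,q,\,2-q$. These works treat one family at a time, and do not show that a Lambert formula is impossible in the remaining cases.

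For formulas without $W$ there is a classical answer. Ritt \cite{Ritt} proved that an elementary function with an elementary inverse is a composition of algebraic functions, exponentials and logarithms; an algebraic proof is in \cite{Risch}. The function $W$ itself is not elementary, nor even Liouvillian \cite{Ros69,BCDJ}. Jaoui and Kirby \cite{JaK} showed, among other things, that an implicitly elementary solution of a linear differential equation with elementary coefficients is elementary. To our knowledge, no corresponding criterion is known when $W$ is allowed in the formula.

In this paper we prove such a criterion. Exactly one type of factor must be added to Ritt's list, namely the functions $y\mapsto v$ defined by
\begin{equation}\label{block}
\big(y+\phi(v)\big)e^{y}=\psi(v),
\end{equation}
where $\phi$ and $\psi\neq0$ are algebraic functions, not both constant. We call them \emph{Lambert blocks}. A block is an elementary function, and its inverse is
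\begin{equation}\label{blockinv}
y=W\big(\psi(v)e^{\phi(v)}\big)-\phi(v).
\end{equation}
Our tools are the differential forms of Ax and Rosenlicht \cite{Ax,Ros76}, and the dimension count for exponential fields used in \cite{Kirby,JaK}.

In Sec.~{\bf 2} we review the canonical equation and define what a closed form is. Sec.~{\bf 3} contains the characterization and the test. In Sec.~{\bf 4} we apply them to $S_{q,q'}$ and to related entropies, and Sec.~{\bf 5} concludes.

\section{Generalized entropies and closed forms}
Consider an entropy $S=k\sum_i g(p_i)$ with the constraints $\sum_ip_i=1$ and $\sum_ih(p_i)(\varepsilon_i-E)=0$. With multipliers $\alpha$ and $\beta$, each positive probability in a stationary distribution satisfies
\begin{equation}\label{can}
f(p)=x,\qquad f(p)\equiv-\frac{g'(p)+\alpha}{h'(p)},\qquad x\equiv\beta(\varepsilon-E).
\end{equation}
The constraint $\sum_i h(p_i)\varepsilon_i=E$ gives the same equation with $x=\beta\varepsilon$. We fix $\alpha$, assume that $f$ is a nonconstant elementary function, and ask for a local inverse $p(x)$. The branch is arbitrary, so the results apply in particular to the branch that gives the maximum.

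\paragraph{Fields.} Let $\M$ be the algebraic closure of the field of meromorphic functions on a disc in the $x$-plane. The disc may be shrunk whenever needed. We write $\partial=d/dx$; its constants in $\M$ are $\C$. A \emph{field} will mean an algebraically closed subfield of $\M$ containing $\C$. The smallest field containing $A$ and $z$ is $A\la z\ra$, the smallest containing $A$ and $B$ is $AB$, and $\td$ is the transcendence degree over $\C$. Independence of fields means algebraic independence. Over an algebraically closed base it is equivalent to linear disjointness.

We call $p$ \emph{solvable with $m$ Lambert functions} if it lies in the last field of a tower $\C\la x\ra=K_0\subset\dots\subset K_N$ whose extensions are of two kinds:
\begin{itemize}
\item $K_{j+1}=K_j\la Z\ra$, where $Z$ is a fundamental matrix of a linear differential system over $K_j$;
\item $K_{j+1}=K_j\la\theta\ra$, where $\theta e^\theta\in K_j$. This kind occurs at most $m$ times.
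\end{itemize}
We call $p$ \emph{solvable} if this holds for some $m$. The class contains every finite formula made of algebraic functions, $\exp$, $\ln$, $W$, indefinite integrals, and error, Bessel or hypergeometric functions with constant parameters. The constants may depend on $\alpha$ and on the entropic indices in any way.

A \emph{pair} is $(y,Y)$ with $Y\ne0$ and $\partial Y=Y\partial y$, so that $Y$ is a constant multiple of $e^y$. For a field $A$, let $V(A)$ be the $\Q$-vector space, taken modulo $\C$, of those $y$ that belong to a pair in $A$. Note that $V(A\cap B)=V(A)\cap V(B)$. For pairs $(y_i,Y_i)$ we write
\[
y_c=\sum_ic_iy_i\quad(c\in\C^n),\qquad Y_\nu=\prod_iY_i^{\nu_i}\quad(\nu\in\Q^n).
\]
If a pair is not contained in $A$, the extension $A\la y,Y\ra$ is called
\begin{itemize}
\item an \emph{exponential step} if $y\in A$;
\item a \emph{logarithmic step} if $Y\in A$;
\item a \emph{Lambert step} if $(y+\phi)Y=\psi$ with $\phi,\psi\in A$ and $\psi\neq0$.
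\end{itemize}
Each step raises $\td$ by one. By Eq.~(\ref{blockinv}), a Lambert step can be carried out with one exponential and one $W$. Saying that $f$ is elementary means that $x$ lies in a field reached from $\C\la p\ra$ by exponential and logarithmic steps.

\paragraph{Differentials.} For a field $M$, let $\Omega_M$ be the $\M$-vector space of K\"ahler differentials of $\M$ over $M$. Elements are algebraically independent over $M$ exactly when their differentials are linearly independent in $\Omega_M$. We use two standard facts \cite{Ax,Ros76}.
\begin{itemize}
\item[(F1)] Let $e_1,\dots,e_l\in\C$ be linearly independent over $\Q$. If $dv+\sum_j e_j\,dU_j/U_j=0$ in $\Omega_M$, then $v$ and all $U_j$ lie in $M$.
\item[(F2)] If $M$ is closed under $\partial$, then $\mathcal L(z\,dv)=(\partial z)\,dv+z\,d(\partial v)$ defines an additive operator on $\Omega_M$. Call a form \emph{flat} if $\mathcal L$ annihilates it. Flat forms that are linearly dependent over $\M$ are linearly dependent over $\C$.
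\end{itemize}
Since $\mathcal L(dU/U)=d(\partial U/U)$, every pair $(y_i,Y_i)$ gives a flat form
\begin{equation}
\eta_i=dy_i-\frac{dY_i}{Y_i}.
\end{equation}
We call a field $A$ \emph{tight} if $\td A=\dim V(A)+1<\infty$. The next two lemmas are standard in substance \cite{Ax,Kirby}; part (i) of the first is Ax's theorem.

\begin{lemma}\label{L1}
(i) Every field $A\neq\C$ has $\td A\ge\dim V(A)+1$.

(ii) A step $A_1=A\la y,Y\ra$ over a tight field is tight, and $V(A_1)=V(A)\oplus\Q y$. Every element of $V(A_1)\setminus V(A)$ has a rational multiple that defines the same extension as a step of the same kind.

(iii) Let $B\subset H$ be tight fields containing $x$, and let $y_1,\dots,y_n$ be a basis of $V(H)$ modulo $V(B)$. Then $B$ and $H$ are closed under $\partial$, and $\eta_1,\dots,\eta_n$ is a basis of the span of $dH$ in $\Omega_B$.
\end{lemma}
\begin{proof}
Take $\Q$-independent $y_1,\dots,y_n\in V(A)$ and a nonconstant $t\in A$. Suppose that the $\eta_i$ are dependent in $\Omega_\C$. By (F2) we have $\sum c_i\eta_i=0$ with $0\ne c\in\C^n$. Write $c=\sum e_j\nu^{(j)}$ with $\Q$-independent $e_j$ and nonzero rational vectors $\nu^{(j)}$. By (F1) each $Y_{\nu^{(j)}}$ is constant, hence so is $y_{\nu^{(j)}}$, a contradiction. The linear map $dz\mapsto\partial z$ kills every $\eta_i$ but not $dt$. Thus $dt,\eta_1,\dots,\eta_n$ are independent, which gives (i).

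A step raises $\td$ by one and adds $y$ to $V$, so by (i) it adds exactly $\Q y$. A suitable rational multiple of any new element is $y+y_0$, with $(y_0,Y_0)$ a pair in $A$. The pair $(y+y_0,YY_0)$ satisfies a relation of the same kind as $(y,Y)$. This proves (ii).

If $A$ is tight and contains $x$, then $dx$ and the forms of a basis of $V(A)$ are a basis of the differentials of $A$. For $z\in A$, the coefficient of $dx$ in $dz$ lies in $A$ and equals $\partial z$. Extending a basis of $V(B)$ to one of $V(H)$ now gives (iii).
\end{proof}

\begin{lemma}\label{L2}
(i) If $A$ and $B$ are tight and $A\cap B\neq\C$, then $A\cap B$ is tight, and $A$ and $B$ are independent over it.

(ii) Let $A_0\subset\dots\subset A_n$ be a chain of exponential and logarithmic steps, with $A_0$ and $B$ tight and $A_0\cap B\neq\C$. After repetitions are deleted, the fields $A_i\cap B$ form a chain of exponential and logarithmic steps.
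\end{lemma}
\begin{proof}
Applying Lemma~\ref{L1}(i) to $AB$ and to $A\cap B$, we get
\begin{align*}
\td AB&\ge\dim V(A)+\dim V(B)-\dim V(A\cap B)+1\\
&\ge\td A+\td B-\td(A\cap B)\ \ge\ \td AB .
\end{align*}
Equality holds throughout, which is (i). In (ii) the fields $A_i\cap B$ are therefore tight, and $\dim V(A_i\cap B)$ grows by at most one at a time. When it grows, Lemma~\ref{L1}(ii) gives a new pair $(y,Y)$ in $A_{i+1}\cap B$ with $y\in A_i$ or $Y\in A_i$. That member of the pair lies in $A_i\cap B$.
\end{proof}

\section{Finding all distributions given by the W-function}
A formula for $p$ may contain auxiliary functions that have nothing to do with the entropy. We first show that they can be removed. Part (a) of the following lemma is close to Theorem~B of \cite{JaK}. Part (b) identifies the only way in which $W$ can be useful.

\begin{lemma}\label{L3}
Let $B\subset H$ be tight fields containing $x$, such that no exponential or logarithmic step over $B$ lies in $H$. Let $M\supset B$ be a field closed under $\partial$ and independent of $H$ over $B$.

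(a) If $Z$ is a fundamental matrix of a linear system over $M$, then $M\la Z\ra$ is independent of $H$ over $B$.

(b) If $\theta e^\theta\in M$ and $M\la\theta\ra$ is not independent of $H$ over $B$, then there is a Lambert step $B_1\subset H$ over $B$ with $M\la\theta\ra=MB_1$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_n$ be a basis of $V(H)$ modulo $V(B)$. By independence, the $\eta_i$ are a basis of the span of $d(HM)$ in $\Omega_M$, and $H\cap M=B$. The hypothesis on $B$ then gives
\begin{equation}\label{notin}
y_\nu\notin M\quad\text{and}\quad Y_\nu\notin M\qquad\text{for }0\neq\nu\in\Q^n.
\end{equation}

First consider one new element $\theta$ of one of three types: $\partial\theta\in M$, or $\partial\theta/\theta\in M$, or $\theta e^\theta\in M$. The form $\epsilon_1d\theta+\epsilon_2d\theta/\theta$ is flat, with $(\epsilon_1,\epsilon_2)=(1,0)$, $(0,1)$ or $(1,1)$ respectively. Suppose that $M\la\theta\ra$ is not independent of $H$ over $B$. Then $\theta\in HM\setminus M$, and (F2) gives
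\[
\epsilon_1d\theta+\epsilon_2\frac{d\theta}{\theta}=\sum_ic_i\eta_i,\qquad0\neq c\in\C^n.
\]
Write $c=\nu+\sum_je_j\nu^{(j)}$, where $\nu,\nu^{(j)}$ are rational vectors and $1,e_1,e_2,\dots$ are $\Q$-independent. The relation becomes
\[
d(\epsilon_1\theta-y_c)+\frac{d(\theta^{\epsilon_2}Y_\nu)}{\theta^{\epsilon_2}Y_\nu}+\sum_je_j\frac{dY_{\nu^{(j)}}}{Y_{\nu^{(j)}}}=0.
\]
By (F1) and (\ref{notin}), all $\nu^{(j)}$ vanish. Hence $c=\nu\neq0$, and
\[
\epsilon_1\theta-y_\nu\in M,\qquad\theta^{\epsilon_2}Y_\nu\in M.
\]
By (\ref{notin}) again, $\epsilon_1=\epsilon_2=1$. So \emph{the first two types always preserve independence}.

For the third type, $\theta=y_\nu+\phi$ and $(y_\nu+\phi)Y_\nu=\psi$, with $\phi,\psi\in M$ and $\psi\ne0$. The elements $y_\nu Y_\nu$, $Y_\nu$, $1$ of $H$ are thus linearly dependent over $M$, and so over $B$. Their relation is unique up to a factor, because $Y_\nu\notin M$. Therefore $\phi,\psi\in B$, and (b) holds with $B_1=B\la y_\nu\ra$.

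To prove (a), suppose that $N=M\la Z\ra$ is not independent of $H$ over $B$. Then the $\eta_i$ are dependent in $\Omega_N$, so $\sum c_i\eta_i=0$ there for some $0\neq c\in\C^n$. Write $c=\sum e_j\nu^{(j)}$ with $\Q$-independent $e_j$. By (F1), $y_c$ and $U_j=Y_{\nu^{(j)}}$ lie in $N$.

We now use Picard-Vessiot theory \cite[Ch.~1]{PS}. The Galois group $G$ of $M(Z)$ over $M$ is connected, since $M$ is algebraically closed. Its Lie algebra $\mathfrak g$ acts on $N$ by derivations that vanish on $M$ and commute with $\partial$. For $\xi\in\mathfrak g$, put
\[
\lambda(\xi)=\xi y_c-\sum_je_j\frac{\xi U_j}{U_j}.
\]
Then $\partial\lambda(\xi)=\xi\big(\partial y_c-\sum e_j\partial U_j/U_j\big)=0$, so $\lambda(\xi)\in\C$. Consequently
\[
\lambda([\xi,\zeta])=\xi\lambda(\zeta)-\zeta\lambda(\xi)=0.
\]
Let $N_0$ be the algebraic closure of the fixed field of $[G,G]$. The Lie algebra of $[G,G]$ is $[\mathfrak g,\mathfrak g]$, and it spans the derivations of $N$ over $N_0$. Hence $\sum c_i\eta_i=0$ already in $\Omega_{N_0}$, so $N_0$ is not independent of $H$ over $B$.

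On the other hand, $G/[G,G]$ is commutative. So $N_0$ is obtained from $M$ by adjoining integrals and exponentials of integrals, one at a time. These are the first two types above, and they preserve independence. This contradiction proves (a).
\end{proof}

\begin{theorem}\label{T1}
Let $H$ be a tight field containing $x$, and let $p\in H$ be solvable with $m$ Lambert functions.

(a) There is a chain of steps inside $H$, starting at $\C\la x\ra$ and containing at most $m$ Lambert steps, whose last field contains $p$.

(b) If $B\subset H$ is tight, contains $x$, and has no step inside $H$, then $p\in B$.
\end{theorem}
\begin{proof}
Let $K_0\subset\dots\subset K_N\ni p$ be the given tower. By \emph{saturating} a tight subfield of $H$ we mean taking exponential and logarithmic steps inside $H$ until none is left. This ends because $\td H$ is finite. We construct saturated fields $B^j\subset H$ such that $K_jB^j$ is independent of $H$ over $B^j$.

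Let $B^0$ be obtained by saturating $K_0$. Given $B^j$, put $M=K_jB^j$. If $K_{j+1}B^j$ is independent of $H$ over $B^j$, set $B^{j+1}=B^j$. Otherwise Lemma~\ref{L3} shows that $K_{j+1}$ adjoins a value of $W$, and that $K_{j+1}B^j=MB_1$ for a Lambert step $B_1\subset H$ over $B^j$. Let $B^{j+1}$ be obtained by saturating $B_1$. Then $K_{j+1}B^{j+1}=MB^{j+1}$. This field is independent of $H$ over $B^{j+1}$, because $M$ is independent of $H$ over $B^j\subset B^{j+1}$.

At the end, $p\in K_N\cap H\subset B^N$. Each Lambert step has used a different $W$ of the tower, which proves (a). For (b), start with $B^0=B$. The second alternative then never occurs.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T2}
Let $f$ be a nonconstant elementary function. The solution of $f(p)=x$ is solvable with $m$ Lambert functions if and only if, locally,
\begin{equation}\label{comp}
f=f_l\circ\dots\circ f_1,
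\end{equation}
where each $f_i$ is an algebraic function, $\exp$, $\ln$ or a Lambert block, and at most $m$ of them are Lambert blocks.
\end{theorem}
\begin{proof}
If Eq.~(\ref{comp}) holds, invert the factors one by one, using Eq.~(\ref{blockinv}).

Conversely, the elementary tower of $f$ over $\C\la p\ra$ ends in a tight field containing $x$. Theorem~\ref{T1}(a) gives a chain inside this field,
\[
\C\la x\ra=B_0\subset\dots\subset B_n=H\ni p,
\]
with at most $m$ Lambert steps. By Lemma~\ref{L2}(ii), there is also a chain of exponential and logarithmic steps
\[
\C\la p\ra=A_0\subset\dots\subset A_n=H.
\]
The two lengths agree, since $\td H=n+1$. We prove by induction on $n$ that two such chains give a decomposition with at most as many blocks as the first chain has Lambert steps.

If $n=0$, then $f$ is algebraic. If $p\in B_{n-1}$, intersect the second chain with $B_{n-1}$ and use induction. So assume that $n\ge1$ and $p\notin B_{n-1}$, and put $C=A_1\cap B_{n-1}$.

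We claim that $C\neq\C$. For $n=1$ we have $C=B_0$. For $n\ge2$, the subspaces $V(A_2)$ and $V(B_{n-1})$ of $V(H)$ have dimensions $2$ and $n-1$, so they share a nonzero element $y$. Its pair $(y,Y)$ lies in $B_{n-1}$. Since $A_2$ is an exponential or logarithmic step over $A_1$, Lemma~\ref{L1}(ii) shows that $y$ or $Y$ lies in $A_1$. Both are nonconstant, which proves the claim.

The field $A_1$ has $\td A_1=2$, and $C$ is a proper subfield of it because $p\notin C$. Hence $C=\C\la v\ra$ for some nonconstant $v$, and $V(C)=0$. Let $y$ span $V(A_1)$, with pair $(y,Y)$. Since $y$ or $Y$ lies in $A_0$, the function $y$ is an algebraic function of $p$ or the logarithm of one.

Moreover $y\notin V(B_{n-1})$. By Lemma~\ref{L1}(ii), after multiplying $y$ by a rational number, $(y,Y)$ defines the step from $B_{n-1}$ to $H$. There are three cases.
\begin{itemize}
\item For an exponential step, $y\in C$, so $v$ is an algebraic function of $y$.
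\item For a logarithmic step, $Y\in C$, so $v$ is an algebraic function of $e^y$.
\item For a Lambert step, $(y+\phi)Y=\psi$ with $\phi,\psi\in B_{n-1}$. By Lemma~\ref{L2}(i), $A_1$ and $B_{n-1}$ are linearly disjoint over $C$. As in Lemma~\ref{L3}, it follows that $\phi,\psi\in C$. They are not both constant, since $y$ and $Y$ are algebraically independent. So $y\mapsto v$ is a Lambert block.
\end{itemize}
Thus $p\mapsto v$ has the required form, with a block only in the third case. Finally, by Lemma~\ref{L2}(ii), the fields $A_i\cap B_{n-1}$, $i\geq1$, form a chain of exponential and logarithmic steps from $\C\la v\ra$ to $B_{n-1}$. The induction hypothesis decomposes $v\mapsto x$.
\end{proof}

For $m=0$ this contains Ritt's theorem. In general, the least number of Lambert functions in any formula for $p$ equals the least number of blocks in Eq.~(\ref{comp}). Integrals and solutions of linear differential equations can neither make the equation solvable nor reduce that number.

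The steps can be found by linear algebra. In the setting of Lemma~\ref{L1}(iii), define an $n\times n$ matrix $T$ over $H$ by
\begin{equation}\label{T}
dy_i=\sum_jT_{ij}\,\eta_j\qquad\text{in }\Omega_B.
\end{equation}

\begin{theorem}\label{T3}
A nonzero row vector $\nu\in\Q^n$ defines an exponential step over $B$ if and only if $\nu T=0$, and a logarithmic step if and only if $\nu T=\nu$. It defines a Lambert step if and only if, for some $\tau\in H\setminus\{0,1\}$,
\begin{equation}\label{test}
\nu T=\tau\nu\qquad\text{and}\qquad\sum_j\nu_j\eta_j=\frac1\tau\,d\Big(\frac{\tau}{1-\tau}\Big).
\end{equation}
Consequently, whether $f(p)=x$ is solvable can be decided in at most $\dim V(H)$ rounds of this test, where $H$ is the last field of an elementary tower for $f$.
\end{theorem}
\begin{proof}
In the basis $\eta_j$, the forms $dy_\nu$ and $dY_\nu/Y_\nu$ have coordinates $\nu T$ and $\nu T-\nu$. This gives the first two statements.

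A Lambert step means that $\theta-y_\nu$ and $\theta Y_\nu$ lie in $B$ for some $\theta\in H\setminus B$. Equivalently, $dy_\nu=d\theta$ and $dY_\nu/Y_\nu=-d\theta/\theta$. With $\tau=\theta/(1+\theta)$, these two equations become Eq.~(\ref{test}).

Now start with $B=\C\la x\ra$. If $dp=0$ in $\Omega_B$, then $p\in B$, and the steps taken so far give a formula for $p$. Otherwise look for a step inside $H$. By Lemma~\ref{L1}(ii), every such step is defined by some $\nu$. If one exists, take it and repeat. If none exists, $p$ is not solvable, by Theorem~\ref{T1}(b).
\end{proof}

No search over $\Q^n$ is needed. The matrix $T$ has at most $n$ eigenvalues, and for each $\tau\neq0,1$ the second equation in (\ref{test}) determines $\nu$. For $\tau=0,1$ one solves a linear system over $\Q$. All relevant eigenvalues lie in the finitely generated field of the tower. The test is therefore an algorithm whenever that tower is given explicitly over a finitely generated field of constants.

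For calculations by hand, the first step is often enough. The next statement is immediate from Theorem~\ref{T1}(a).

\begin{corollary}\label{C1}
Let $H$ be tight and contain $x$. Suppose that $p\in H$ is solvable and is not algebraic in $x$.

(a) For some nonzero $y\in V(H)$, the functions $x$, $y$, $e^y$ are algebraically dependent.

(b) If $V(H)=\Q y$ and neither $y$ nor $e^y$ is algebraic in $x$, then
\begin{equation}\label{line}
y=\psi\,e^{\nu y}-\phi,\qquad 0\ne\nu\in\Q,\quad\phi,\psi\in\C\la x\ra,\quad\psi\neq0.
\end{equation}
\end{corollary}

For equations rational in $y$ and $e^y$, such as the one solved in \cite{AM}, this gives a normal form.

\begin{corollary}\label{C2}
Let $R$ be a nonconstant rational function of two variables. The equation $R(y,e^y)=x$ is solvable if and only if $R(y,e^y)$ is a rational function of one ratio
\begin{equation}\label{ratio}
\frac{a_1y+b_1e^{\nu y}+c_1}{a_2y+b_2e^{\nu y}+c_2},\qquad\nu\in\Q,
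\end{equation}
with constant coefficients.
\end{corollary}
\begin{proof}
Setting the ratio equal to an algebraic function of $x$ gives a linear relation between $y$, $e^{\nu y}$ and $1$. Such a relation is solved by $W$ or by elementary functions.

Conversely, we may assume that $R$ depends on both variables, so that Eq.~(\ref{line}) holds. Write $\nu=j/l$, $t=e^{y/l}$ and $s=t^j$. Let $F$ be the ordinary field of rational functions of $y$ and $t$, and put $F_0=F\cap\C\la x\ra$. Since $F_0$ is algebraically closed in $F$, the fields $F$ and $\C\la x\ra$ are linearly disjoint over $F_0$. Hence $\phi,\psi\in F_0$.

Equation (\ref{line}) now gives $F=\C(\phi,\psi)(t)$. As $t$ is transcendental over $F_0$, we get $F_0=\C(\phi,\psi)$, and this field contains $x$. The automorphisms $t\mapsto\zeta t$ of $F_0(t)$ with $\zeta^j=1$ fix $y$. So $\phi$ and $\psi$ are rational in $y$ and $s$, and $F_0(s)=\C(y,s)$.

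Thus the algebraic family of lines $y=\psi s-\phi$ has exactly one member through a generic point of the $(y,s)$-plane. It is a curve of degree one in the dual plane, that is, a pencil. The parameter of the pencil has the form (\ref{ratio}) and generates $F_0$.
\end{proof}

For example, the $r$-Lambert function $W_\rho$ of Mez\H{o} and Baricz \cite{MB} is the inverse of $ye^y+\rho y$. Here $y=x/(e^y+\rho)$, which has the form (\ref{line}) only if $\rho=0$. So no $W_\rho$ with $\rho\neq0$ can be reduced to $W$.

\section{When is the distribution of $S_{q,q'}$ solvable?}
Let $q\neq1$ and $q'\neq1$, and put
\[
u=p^{q-1},\qquad b=1-q',\qquad a=\frac{1-q'}{1-q},\qquad\gamma=1-b\alpha.
\]
For the entropy (\ref{S}) we have
\begin{equation}\label{gp}
1+b\,g'(p)=(1-bu)\,e^{a(u-1)}.
\end{equation}
With $h(p)=p^r$, $r\neq0$, Eq.~(\ref{can}) becomes
\begin{equation}\label{main}
(1-bu)\,e^{a(u-1)}=\gamma-b\,r\,x\,u^{s},\qquad s=\frac{r-1}{q-1}.
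\end{equation}
For $r=1$, the substitution $w=au-1/(1-q)$ gives the result of \cite{AM}:
\begin{equation}\label{AMf}
p=\Big[\frac{1+(1-q)w}{1-q'}\Big]^{\frac1{q-1}},\qquad w=W\Big(\frac{\kappa(\gamma-bx)}{q-1}\Big),\qquad\kappa\equiv e^{\frac{q'}{q-1}}.
\end{equation}
We now show that this formula does not extend to any other index $r$, and that the multiplier $\alpha$ cannot be eliminated from it.

\begin{theorem}\label{T4}
Let $q\ne1$ and $q'\neq1$.

(a) For every $\alpha$ and every $r\neq0$, the solution of Eq.~(\ref{main}) is solvable if and only if $r=1$.

(b) For two distinct energy levels and the linear constraint, the normalized probabilities are not solvable as functions of $\beta$.
\end{theorem}
\begin{proof}
(a) The function $p$ is solvable exactly when $u$ is. Let $s\neq0$. After rescaling $x$ and $\gamma$, the equation is
\[
x=u^{-s}\big[(1-bu)Z-\gamma\big],\qquad Z=e^{au}.
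\]

Suppose first that $s$ is rational, and take $H=\C\la u,Z\ra$. Since $x$ depends on both $u$ and $Z$, neither is algebraic in $x$. Solvability would give $au=\psi Z^\nu-\phi$, by Corollary~\ref{C1}(b). Viewed as an algebraic function of $u$ over $\C\la x\ra$, the function $Z$ could then be zero or infinite at only one finite value of $u$. But
\[
Z=\frac{\gamma+xu^s}{1-bu}
\]
has a pole at $u=1/b$. It also has a zero where $u^s=-\gamma/x$ if $\gamma\neq0$, and a zero or a pole at $u=0$ if $\gamma=0$. This is a contradiction.

Suppose next that $s$ is irrational, and put $\ell=\ln u$, $U=u^s$. The functions $\ell$, $s\ell$, $au$ are $\Q$-independent modulo constants. By Lemma~\ref{L1}, $\ell,u,U,Z$ are algebraically independent and generate a tight field. Its pairs are, up to constants,
\[
y=(\nu_1+\nu_2s)\ell+\nu_3au,\qquad Y=u^{\nu_1}U^{\nu_2}Z^{\nu_3}.
\]
If $\nu_1=\nu_2=0$ and $\nu_3\ne0$, then $x,y,Y$ are independent, because $x$ involves $U$. If $(\nu_1,\nu_2)\neq0$, then $y$ is the only one of the three that involves $\ell$. A dependence would then make $dx/x$ proportional to $dY/Y$. This is impossible, because the coefficients of $du/u$ and $dU/U$ in $dx/x$ are
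\[
-\frac{buZ}{(1-bu)Z-\gamma}\qquad\text{and}\qquad-1,
\]
and their ratio is not constant. Corollary~\ref{C1}(a) finishes the proof of (a).

(b) Subtracting the two stationarity equations gives
\[
\beta(\varepsilon_2-\varepsilon_1)=g'(p)-g'(1-p).
\]
So a constant multiple of $\beta$ equals
\[
x=(1-bu_1)Z_1-(1-bu_2)Z_2,
\]
where $u_1=p^{q-1}$, $u_2=(1-p)^{q-1}$ and $Z_j=e^{au_j}$.

Let $q\neq2$, and take the tight field $A=\C\la p,\ln p,\ln(1-p),u_1,u_2\ra$. Every element of $V(A)$ is a linear combination of $\ln p$ and $\ln(1-p)$. The functions $p^{q-2}$, $(1-p)^{q-2}$, $1/p$, $1/(1-p)$ are linearly independent, as their behaviour at $p=0$ and $p=1$ shows. Hence $au_1,au_2$ are $\Q$-independent modulo $V(A)$, and $Z_1,Z_2$ are algebraically independent over $A$.

A nonconstant pair of $H=A\la Z_1,Z_2\ra$ has $y\in A$ and $Y=Y_0Z_1^{\nu_1}Z_2^{\nu_2}$ with $Y_0\in A$. If $\nu=0$, then $y,Y$ are independent elements of $A$, while $x\notin A$. If $\nu\neq0$, then $x$ and $Y$ are independent over $A$, because their Jacobian in $Z_1,Z_2$ is a nonzero multiple of
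\[
\nu_2(1-bu_1)Z_1+\nu_1(1-bu_2)Z_2\neq0.
\]
In both cases $x,y,Y$ are independent, and Corollary~\ref{C1}(a) applies.

For $q=2$ we have $Z_1=Z=e^{ap}$ and $Z_2=e^a/Z$. Then $x$ depends on both $p$ and $Z$, and
\[
bp=\frac{Z^2-xZ-e^a(1-b)}{Z^2+e^a}.
\]
This has poles at finite nonzero values of $Z$, which contradicts Eq.~(\ref{line}).
\end{proof}

The case $r=q$ of part (a) proves the remark in \cite{AM}. That case can nevertheless be written down with the larger family $W_\rho$. The substitution used for Eq.~(\ref{AMf}) turns Eq.~(\ref{main}) into
\[
we^w-\kappa qx\,w=\frac{\kappa(\gamma-qx)}{q-1}.
\]
So $p$ is given by the first formula in (\ref{AMf}), with
\begin{equation}
w=W_{-\kappa qx}\Big(\frac{\kappa(\gamma-qx)}{q-1}\Big).
\end{equation}

There is also a nonlinear constraint that keeps the ordinary $W$. Take $h=p+bg=p\,e^{a(u-1)}$, which tends to $p^{q'}$ as $q\to1$. Weights of this form come from the duality of Hanel, Thurner and Gell-Mann \cite{HTG}. Equation (\ref{can}) now reads $1+bg'=\gamma/(1+bx)$, so that
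\begin{equation}
w=W\Big(\frac{\kappa\gamma}{(q-1)(1+bx)}\Big).
\end{equation}

The same test settles two other families. The three-parameter entropy of \cite{CC} has
\[
g(p)=\frac{p}{b_1}\big(e^{c(v-1)}-1\big),\qquad v=e^{a(u-1)},\qquad b_1=1-q'',\qquad c=\frac{b_1}{b}.
\]

\begin{theorem}\label{T5}
(a) If $q,q',q''$ all differ from $1$, the canonical distribution of the three-parameter entropy under the linear constraint is not solvable.

(b) Let $c_1,c_2,\mu,\lambda$ be nonzero, with $\mu\neq\lambda$. The equation $c_1p^\mu+c_2p^\lambda=x$ is solvable if and only if $\mu/\lambda\in\Q$.
\end{theorem}
\begin{proof}
(a) We have $1+b_1g'=(1-b_1uv)e^{c(v-1)}$. After an affine change of $x$, the equation is $x=(1-b_1uv)Z$ with $Z=e^{cv}$. The field $\C\la u,v,Z\ra$ is tight, its three generators are independent, and its pairs are
\[
y=\nu_1au+\nu_2cv,\qquad Y=v^{\nu_1}Z^{\nu_2}.
\]
If $\nu_2=0$ and $\nu_1\neq0$, then $x,y,Y$ are independent, because $x$ involves $Z$. Otherwise put $\sigma=\nu_1/\nu_2$. Since $Y$ is transcendental over $\C(u,v)$, a dependence of $x,y,Y$ would be a dependence of
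\[
xY^{-1/\nu_2}=(1-b_1uv)v^{-\sigma}\qquad\text{and}\qquad y/\nu_2=\sigma au+cv.
\]
Their Jacobian in $u,v$ is
\[
-b_1c\,v^{1-\sigma}+a\sigma^2v^{-\sigma-1}+ab_1\sigma(1-\sigma)\,uv^{-\sigma},
\]
which is nonzero because $b_1c\neq0$. Corollary~\ref{C1}(a) applies.

(b) If $\mu/\lambda$ is rational, then $p^\mu$ is algebraic in $x$. If not, $\ln p$, $p^\mu$, $p^\lambda$ are independent and generate a tight field. In every nonconstant pair, $y$ is a nonzero multiple of $\ln p$ and $Y$ is a monomial in $p^\mu,p^\lambda$. Such a monomial is independent of $x$, since the coefficients $c_1p^\mu$ and $c_2p^\lambda$ of the logarithmic differentials in $dx$ have a nonconstant ratio. By Corollary~\ref{C1}(a), $\ln p$ is not solvable, and hence neither is $p$.
\end{proof}

Part (a) shows that the new function introduced in \cite{CC} cannot be replaced by $W$. Part (b) covers the Sharma-Taneja-Mittal entropies $g\propto p^{1+\mu}-p^{1+\lambda}$ \cite{KLS}, with $\mu,\lambda\ne0,-1$, under the linear constraint.

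It also covers the Tsallis entropy, which is $S_{q,q'}$ at $q'=1$. For $q\neq0,1$ and $r\neq0,1$, Eq.~(\ref{can}) is a combination of $p^{q-r}$ and $p^{1-r}$. Unless $\alpha=1/(1-q)$, when the second term is absent, it is solvable exactly when $(q-1)/(r-1)$ is rational. The cases $r=q$ and $r=2-q$ of \cite{DT} are the values $\pm1$ of this ratio.

\section{Conclusion}
For an elementary trace-form entropy with an elementary energy constraint, the canonical distribution has a Lambert formula exactly when the function $f$ in Eq.~(\ref{can}) is a composition of algebraic functions, exponentials, logarithms and Lambert blocks. An eigenvector test decides whether this is so, and produces the formula when it exists.

For $S_{q,q'}$ with $q,q'\neq1$, the linear constraint treated in \cite{AM} is the only power constraint with this property. Even there, the normalization multiplier has no closed form as a function of $\beta$ for a two-level system. These results concern formulas for whole functions; they make no claim about isolated numerical values, or about entropies for which $f$ is not elementary.

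\end{document}
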